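\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The generating hypothesis and the Postnikov tower of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Freyd's generating hypothesis holds at a prime $p$ if and
only if the Postnikov tower of the sphere is universal, in the sense
that every indecomposable finite $p$-torsion Postnikov system splits off
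one of its sections.  The same characterization holds for all connective
$p$-local ring spectra of finite type.  The generating hypothesis would
therefore make every finite abelian $p$-group a summand of a stable
stem.  Unconditionally, we construct essential maps between complexes
with $6m$ cells in all, in dimensions $0$ through $11$, that are zero on
homotopy groups through degree $\exp(cm^{2/3})$.  We also disprove the
generating hypothesis over the Steenrod algebra at every prime.  Freyd's
conjecture itself remains open.
\end{abstract}

\maketitle

\section*{Introduction}

A map of spectra is a \textbf{ghost} if it induces zero on homotopy
groups.  Freyd's generating hypothesis~\cite{freyd} says that every ghost
between finite spectra is null.  It can be studied one prime at a time.
Its known consequences for the stable homotopy ring $\pi_*S$ are mostly
homological: the ring would be totally non-coherent~\cite{freyd}, and
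self-injective after $p$-completion~\cite{hovey}.  The best known partial
result is due to Devinatz~\cite{devinatz}, who showed that at odd primes
a ghost from a finite spectrum to the sphere is null after localization
at $K$-theory.

The question makes sense over any ring spectrum $R$.  We say that $R$
\textbf{satisfies the generating hypothesis} if every ghost between
perfect right $R$-modules is zero.  Extending work of
Lockridge~\cite{lockridge}, Hovey, Lockridge, and Puninski~\cite{hlp}
proved that an ordinary ring has this property exactly when its weak
dimension is at most $1$ and its finitely presented modules are
FP-injective.  They left open the case of differential graded algebras,
which are closer to topology.  Several analogues nearer to the sphere
are now known to be false: the $K(n)$-local one by
Barthel~\cite{barthel}, those for $BP_*BP$-comodules and for motivic
spectra by Ma and Xu~\cite{ma-xu}, and the equivariant one by Ma, Shi,
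Xu, and Zhang~\cite{msxz}.

In this paper, we first characterize the connective $p$-local ring
spectra of finite type that satisfy the generating hypothesis
(Theorem~\ref{thm-class}).  The class includes the $p$-local sphere
itself.  There the theorem says that Freyd's conjecture is equivalent to
a universality property: every possible finite pattern of homotopy groups
and $k$-invariants must occur, as a direct summand, somewhere in the
stable stems.  For example, every finite abelian $p$-group must be a
summand of a stem.

We then make this explicit.  To each indecomposable nonsimple
representation $M$ of the quiver with two vertices and three parallel
arrows, over $\F_2$, we attach an essential map of finite spectra.  This
map is nonzero on homotopy in a given degree exactly when $M$ is a
summand of the corresponding piece of the action of $\pi_9S$ on $\pi_*S$
(Theorem~\ref{thm-quiver}).  There are far more representations than the
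low stems can hold, so almost all of these maps are ghosts through a
range that is superpolynomial in their number of cells
(Corollary~\ref{cor-range}).  A variant of the construction gives an
actual counterexample over the Steenrod algebra
(Corollary~\ref{cor-steenrod}).  Finally, in the positive direction, we
show that ghosts between finite spectra vanish in mod $p$ homology unless
the elements of order $p$ in $\pi_*S$ have a common bound on their order
of nilpotence (Theorem~\ref{thm-homology}).

We neither prove nor disprove Freyd's conjecture.  What we obtain for the
sphere is an equivalent statement, counterexamples through a range, and a
dichotomy.

Ring spectra are associative ($E_1$) unless we say otherwise, and
connective means that the negative homotopy groups vanish.  We write
$\tau_{[a,b]}Y=\tau_{\leq b}\tau_{\geq a}Y$ for the Postnikov section of
$Y$ with homotopy in degrees $a$ through $b$.  For a perfect $R$-module
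$A$, the dual $DA=F_R(A,R)$ is a perfect module on the other side.  The
Brown--Comenetz dual~\cite{brown-comenetz} of $T$ is denoted $IT$, so
that $\pi_nIT=\Hom(\pi_{-n}T,\Q/\Z)$.  Indecomposable objects are nonzero.

\section{Ring spectra that satisfy the generating hypothesis}

Throughout this section, $R$ is a connective ring spectrum such that each
$\pi_nR$ is a finitely generated $\Z_{(p)}$-module.  The $p$-local sphere
is an example, as is any connective differential graded $\F_p$-algebra
with finite-dimensional homology in each degree.  Our goal is the
following theorem.

\begin{theorem}\label{thm-class}
The ring spectrum $R$ satisfies the generating hypothesis if and only if
the following holds for every $b\geq 0$.  Every indecomposable left
$R$-module $T$ whose homotopy groups are finite and concentrated in
degrees $0$ through $b$ is a retract of
\[
\Sigma^{-n}\tau_{[n,n+b]}R
\]
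for some integer $n$.
\end{theorem}

Note that $\pi_0T$ and $\pi_bT$ are allowed to vanish.  Thus a given
Postnikov system must occur with arbitrarily wide margins on both sides.
As in~\cite{hlp}, the underlying idea is purity.  The statement is
modelled on the description of the indecomposable modules in the
definable closure of a family of modules; see~\cite{prest}.

We will use two standard facts.  First, a bounded below $R$-module whose
homotopy groups are finitely generated over $\Z_{(p)}$ can be built from
finitely many free cells in each dimension, starting in the dimension of
its lowest homotopy group.  Second, if $T$ is a left module with finite
homotopy groups, then $T\simeq I(IT)$, and so
\begin{equation}\label{eq-duality}
[Q,T]\cong\Hom(\pi_0(IT\wedge_RQ),\Q/\Z)
\end{equation}
naturally in the left module $Q$.

We say that a perfect module has \textbf{width at most $w$} if it is a
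retract of a finite cell module with cells in dimensions $-w$ through
$w$.  Such a module sees only a bounded part of a Postnikov tower.

\begin{lemma}\label{lem-window}
Suppose $A$ is a perfect right module of width at most $w$, and $Y$ is a
left module.  Then there is an isomorphism, natural in $A$ and $Y$,
\[
\pi_0(A\wedge_RY)\cong\pi_0(A\wedge_R\tau_{[-w-1,w+1]}Y).
\]
\end{lemma}

\begin{proof}
Smashing with $A$ enlarges the range of degrees in which a module has
homotopy by at most $w$ in each direction.  The cofiber of
$\tau_{\geq -w-1}Y\to Y$ has homotopy in degrees at most $-w-2$.  The
fiber of $\tau_{\geq -w-1}Y\to\tau_{[-w-1,w+1]}Y$ has homotopy in degrees
at least $w+2$.  After smashing with $A$, neither has homotopy in degree
$-1$, $0$, or $1$.  Both maps therefore induce isomorphisms on
$\pi_0(A\wedge_R-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Suppose first that the condition on Postnikov sections holds, and let
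$f\colon A\to B$ be a nonzero map of perfect right modules.  Choose $w$
so that $A$ and $B$ have width at most $w$.  Say that a left module $Y$
\emph{detects} $f$ if $\pi_0(f\wedge_RY)\neq 0$.  We must show that some
suspension of $R$ detects $f$.

The group $[A,B]=\pi_0(B\wedge_RDA)$ is finitely generated over
$\Z_{(p)}$, so $f$ is not divisible by $p^e$ for some $e$.  Let $X$ be
the cofiber of $p^e$ on $DA$.  The identity of $A$ gives an element of
$\pi_0(A\wedge_RX)$, which $f$ carries to the class of $f$ in the
subgroup $[A,B]/p^e$ of $\pi_0(B\wedge_RX)$.  Hence $X$ detects $f$.  By
Lemma~\ref{lem-window}, so does $\tau_{[-w-1,w+1]}X$.  The total homotopy
of this module is finite, so it is a finite sum of indecomposable
modules, and one of them, say $T$, detects $f$.  Apply the hypothesis to
$\Sigma^{w+1}T$ with $b=2w+2$.  We find that $T$ is a retract of
$\tau_{[-w-1,w+1]}\Sigma^jR$ for some $j$.  This section then detects
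$f$, and by Lemma~\ref{lem-window} so does $\Sigma^jR$.

Conversely, suppose $R$ satisfies the generating hypothesis, and let $T$
be as in the statement.  Let $t\colon X\to T$ be the inclusion of the
$(b+1)$-skeleton.  Then $X$ is perfect and connective, and $t$ induces an
equivalence $\tau_{\leq b}X\simeq T$.  In particular,
$[T,T]\cong[X,T]$ is a finite ring.  It has no nontrivial idempotents,
since $T$ is indecomposable, so it is local.

The right module $IT$ has finite homotopy groups, concentrated in degrees
$-b$ through $0$.  Let $Z\to IT$ be the inclusion of its $1$-skeleton.
Then $Z$ is perfect, and
\begin{equation}\label{eq-skeleton}
\pi_0(Z\wedge_RQ)\cong\pi_0(IT\wedge_RQ)
\quad\text{for every connective $Q$.}
\end{equation}
In particular, $\pi_0(Z\wedge_RX)$ is finite.  A nonzero element $y$ of
this group is the same as a nonzero map $DX\to Z$ of perfect right
modules.  By the generating hypothesis, that map is nonzero on some
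element of $\pi_nDX$.  This element is a map $X\to\Sigma^{-n}R$ which
sends $y$ to a nonzero element of $\pi_0(Z\wedge_R\Sigma^{-n}R)$.
Choosing one such map for each $y$, we get a map
\[
\sigma\colon X\to F=\bigoplus_{i=1}^{k}\Sigma^{-n_i}R
\]
that is injective on $\pi_0(Z\wedge_R-)$.

Since $X$ is connective, $\sigma$ lifts to a map
$\sigma'\colon X\to\tau_{\geq 0}F$, which is also injective on
$\pi_0(Z\wedge_R-)$.  By~\eqref{eq-skeleton}, $\sigma'$ is injective on
$\pi_0(IT\wedge_R-)$.  By~\eqref{eq-duality}, the map
$[\tau_{\geq 0}F,T]\to[X,T]$ is then surjective, so $t$ factors through
$\sigma'$.  Applying $\tau_{\leq b}$, we obtain a factorization of the
identity
\[
T\to\bigoplus_{i=1}^{k}\tau_{[0,b]}\Sigma^{-n_i}R\to T.
\]
This writes $1$ as a sum of $k$ elements of the local ring $[T,T]$, one
for each summand.  One of them is a unit, so $T$ is a retract of
$\tau_{[0,b]}\Sigma^{-n_i}R=\Sigma^{-n_i}\tau_{[n_i,n_i+b]}R$ for some
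$i$.
\end{proof}

Indecomposability is a mild restriction, because summands can be tied
together by a $k$-invariant.  Here is an illustration.

\begin{corollary}\label{cor-groups}
If Freyd's generating hypothesis holds at $p$, then every finite abelian
$p$-group is a direct summand of $\pi_nS$ for some $n$.
\end{corollary}

\begin{proof}
Let $G$ be a nonzero finite abelian $p$-group, let $V=G/pG$, and let $J$
be a nilpotent endomorphism of $V$ with a single Jordan block.  Put
$\theta_1=P^{p+1}$ and $\theta_2=P^pP^1$, where $P^i$ means $Sq^{2i}$ if
$p=2$.  These operations have the same degree $b+1$.  They are distinct
admissible monomials that do not end in a Bockstein, so they are linearly
independent in $H^*(H\Z;\F_p)$.  Let $T$ be the fiber of
\[
HG\to HV\xrightarrow{\ \theta_1\otimes 1+\theta_2\otimes J\ }\Sigma^{b+1}HV .
\]
Then $\pi_0T=G$ and $\pi_bT=V$, and the other homotopy groups vanish.

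An idempotent $e$ of $T$ induces idempotents $e_0$ of $G$ and $e_b$ of
$V$ that are compatible with the $k$-invariant.  Let $\bar e_0$ be the
reduction of $e_0$ to $V$.  Restrict the compatibility along the maps
$H\Z\to HG$ given by elements of $G$, and compare coefficients of
$\theta_1$ and $\theta_2$.  This gives $\bar e_0=e_b$ and
$J\bar e_0=e_bJ$.  The centralizer of $J$ is the local ring $\F_p[J]$, so
$\bar e_0$ and $e_b$ are both $0$ or both $1$.  By Nakayama's lemma, the
same is true of $e_0$ and $e_b$, and hence $e$ is $0$ or $1$.  Thus $T$
is indecomposable.  Now apply Theorem~\ref{thm-class} and take $\pi_0$.
\end{proof}

\section{Ghosts through a range}

We now build explicit maps that test for one pattern at a time.  In this
section we do not localize.  Fix $d>0$ and elements
$x_1,\dotsc,x_r\in\pi_dS$ that have order $p$ and are linearly
independent over $\F_p$.

A \textbf{representation} $M$ consists of finite-dimensional
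$\F_p$-vector spaces $M_0$ and $M_1$ together with linear maps
$A_1,\dotsc,A_r\colon M_0\to M_1$.  We call $M$ \textbf{proper} if it is
indecomposable and both $M_0$ and $M_1$ are nonzero.  Each integer $n$
gives a representation $\Pi_n$, in which the maps
\[
(\pi_nS)/p\to\{y\in\pi_{n+d}S: py=0\}
\]
are given by composition with $x_1,\dotsc,x_r$.

\begin{theorem}\label{thm-quiver}
For each proper representation $M$, there is an essential map of finite
spectra $g_M\colon X_M\to Y_M$ with the following properties.
\begin{enumerate}
\item The cells of $X_M$ lie in dimensions $0$ and $d+1$, and those of
$Y_M$ in dimensions $1$ and $d+2$.  There are $r(\dim M_0+\dim M_1)$
cells in all.
\item For every $n$, the map $g_M$ is nonzero on $\pi_{n+d+1}$ if and
only if $M$ is a direct summand of $\Pi_n$.
\end{enumerate}
\end{theorem}

The functional $\ell$ in the proof is the one that defines the almost
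split sequence of $M$~\cite{ars}.  Almost split triangles were used to
produce ghosts in other categories by Barthel~\cite{barthel}.  Here we
use the representation theory of the quiver rather than that of the
ambient category.

We need the following lemma, valid in any triangulated category.

\begin{lemma}\label{lem-cone}
Suppose we have exact triangles
\[
F_1\xrightarrow{\phi}F_0\to X\xrightarrow{j}\Sigma F_1,\qquad
G_1\xrightarrow{\psi}G_0\xrightarrow{i}Y\to\Sigma G_1,
\]
and a map $\delta\colon F_1\to G_0$.  Let
$g=\Sigma(i\delta)\circ j\colon X\to\Sigma Y$.
\begin{enumerate}
\item For an object $P$, the map $g$ is zero on $[\Sigma P,X]$ if and
only if $\delta_*$ carries the kernel of $\phi_*$ on $[P,F_1]$ into the
image of $\psi_*\colon[P,G_1]\to[P,G_0]$.
\item If $[F_0,\Sigma G_1]=0$ and $g=0$, then $\delta=u\phi+\psi v$ for
some $u\colon F_0\to G_0$ and $v\colon F_1\to G_1$.
\end{enumerate}
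\end{lemma}

\begin{proof}
Part~(1) holds because the image of $j_*$ is the kernel of $\phi_*$ and
the kernel of $i_*$ is the image of $\psi_*$.  For part~(2), if $g=0$
then $i\delta=h\phi$ for some $h\colon F_0\to Y$.  Since
$[F_0,\Sigma G_1]=0$, we can write $h=iu$.  Then $i(\delta-u\phi)=0$, so
$\delta-u\phi$ factors through $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quiver}]
We begin with some linear algebra.  Let $U$ be a representation with
structure maps $B_1,\dotsc,B_r$.  A family $c=(c_1,\dotsc,c_r)$ of linear
maps $E'\to E$ determines a linear map
\[
c_U\colon\Hom(E,U_0)\to\Hom(E',U_1),\qquad
c_U(h)=\sum_iB_ihc_i .
\]

Since $M$ is proper, it has no simple summand.  Hence the map
$M_0^r\to M_1$ with components $A_i$ is surjective, and the map
$M_0\to M_1^r$ with components $A_i$ is injective.  Let $K$ be the kernel
of the first, with projections $k_i\colon K\to M_0$.  Let $L$ be the
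cokernel of the second, with components $l_i\colon M_1\to L$.

A morphism $h\colon M\to U$ is determined by $h_0$, and a linear map
$h_0$ extends to a morphism exactly when $k_U(h_0)=0$.  Similarly, a
morphism $h'\colon U\to M$ is determined by $h'_1$, and a linear map
$h'_1$ extends exactly when $\sum_il_ih'_1B_i=0$.  Under the perfect
pairing $\tr(h'_1y)$ between $\Hom(U_1,M_1)$ and $\Hom(M_1,U_1)$, the
last condition says that $h'_1$ annihilates the image of $l_U$.  Thus
\begin{equation}\label{eq-homs}
\Hom(M,U)=\ker k_U,\qquad \Hom(U,M)=(\im l_U)^{\perp}.
\end{equation}

The ring $\End(M)$ is local.  Choose a nonzero linear functional $\ell$
on it that vanishes on the radical.  The linear map
$\End(M)\to\Hom(M_0,M_1)^r$ that takes $h$ to $(A_ih_0)_i$ is injective,
so there are linear maps $s_i\colon M_1\to M_0$ such that
\[
\ell(h)=\sum_i\tr(A_ih_0s_i)\quad\text{for all }h\in\End(M).
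\]
For morphisms $h\colon M\to U$ and $h'\colon U\to M$, we then have
\[
\tr\bigl(h'_1\,s_U(h_0)\bigr)=\sum_i\tr(h'_1B_ih_0s_i)
=\sum_i\tr(A_ih'_0h_0s_i)=\ell(h'h).
\]
If $\ell(h'h)\neq 0$, then $h'h$ is an automorphism, so $M$ is a summand
of $U$.  Conversely, if $M$ is a summand of $U$, then every endomorphism
of $M$ has the form $h'h$.  In view of~\eqref{eq-homs}, we conclude that
\begin{equation}\label{eq-test}
s_U(\ker k_U)\not\subseteq\im l_U
\quad\text{if and only if $M$ is a summand of $U$.}
\end{equation}

We now realize these maps.  Choose bases of $K$, $L$, $M_0$, and $M_1$.
For a space $E$ with a basis, let $S^j_E$ be the wedge of copies of $S^j$
indexed by that basis.  A family $c$ as above gives a map
$\hat c\colon S^d_E\to S^0_{E'}$ whose matrix is $\sum_ic_i^{t}x_i$, where
$c_i^t$ is the transpose.  This makes sense because $px_i=0$.  On
$\pi_{n+d}$, the map $\hat c$ is reduction mod $p$, followed by
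$c_{\Pi_n}$, followed by the inclusion of the elements killed by $p$.

Apply Lemma~\ref{lem-cone} with
\[
\phi=\hat k\colon S^d_{M_0}\to S^0_K,\qquad
\psi=\hat l\colon S^d_L\to S^0_{M_1},\qquad
\delta=\hat s\colon S^d_{M_0}\to S^0_{M_1}.
\]
Let $X_M=X$, $Y_M=\Sigma Y$, and $g_M=g$.  Property~(1) follows from
$\dim K=r\dim M_0-\dim M_1$ and $\dim L=r\dim M_1-\dim M_0$.
Property~(2) follows from Lemma~\ref{lem-cone}(1) with $P=S^{n+d}$,
together with~\eqref{eq-test} for $U=\Pi_n$.

It remains to show that $g_M$ is essential.  If not, then since
$[S^0,S^{d+1}]=0$, Lemma~\ref{lem-cone}(2) gives
$\hat s=u\hat k+\hat lv$ for integer matrices $u$ and $v$.  The $x_i$ are
linearly independent, so we can compare their coefficients and transpose.
This gives linear maps $u'\colon M_1\to K$ and $v'\colon L\to M_0$ with
$s_i=k_iu'+v'l_i$ for all $i$.  For any representation $U$ and any
$h_0\in\ker k_U$, it follows that
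\[
s_U(h_0)=k_U(h_0)u'+l_U(h_0v')=l_U(h_0v').
\]
Taking $U=M$, we contradict~\eqref{eq-test}.
\end{proof}

Recall that $\pi_9S\cong(\Z/2)^3$~\cite{toda}.  For the rest of this
section, take $p=2$ and $d=9$, and let $x_1,x_2,x_3$ be a basis of this
group.  The quiver with three parallel arrows has wild representation
type, so the next corollary asks a great deal of the stable stems.

\begin{corollary}\label{cor-wild}
If Freyd's generating hypothesis holds, then every proper representation
occurs as a direct summand of $\Pi_n$ for some $n$.  In particular, if
$(P,Q)$ is any indecomposable pair of square matrices over $\F_2$, then
$x_1,x_2,x_3$ act by the matrices $1,P,Q$ on a summand of some $\Pi_n$.
\end{corollary}

\begin{proof}
An essential map $g_M$ would have to be nonzero on some homotopy group.
\end{proof}

Whether or not this happens eventually, it cannot happen early.  Let
\[
\rho(N)=\sum_{0\leq n\leq N}\dim_{\F_2}(\pi_nS)/2 .
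\]
The rank of the Adams $E_2$-term in positive stems up to $N$ is at most
$\exp(O((\log N)^3))$; see Burklund and Senger~\cite{burklund}, who show
that this is its exact order of growth.  Hence there is a constant $C$
with $\rho(N)\leq\exp(C(\log N)^3)$ for all $N\geq 2$.

\begin{corollary}\label{cor-range}
There is a constant $c>0$ with the following property.  For all
sufficiently large $m$, there is an essential map $X\to Y$ of finite
spectra, with $6m$ cells in all and with every cell in dimensions $0$
through $11$, that is zero on $\pi_k$ for all
\[
k\leq\exp(cm^{2/3}).
\]
\end{corollary}

\begin{proof}
Let $J$ be the nilpotent $m\times m$ Jordan block over $\F_2$.  For each
$m\times m$ matrix $Q$, let $M(Q)$ be the representation with
$M_0=M_1=\F_2^m$ and structure maps $1,J,Q$.  A morphism
$M(Q)\to M(Q')$ is given by one matrix, which commutes with $J$ and so
lies in the local ring $\F_2[J]$ of order $2^m$.  It follows that each
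$M(Q)$ is proper, and that each isomorphism class contains $M(Q)$ for at
most $2^m$ matrices $Q$.

By the Krull--Schmidt theorem, at most $\rho(N)$ isomorphism classes of
proper representations occur as summands of $\Pi_n$ with $n\leq N$.  So
$M(Q)$ occurs in this range for at most $2^m\rho(N)$ of the $2^{m^2}$
matrices $Q$.  Choose $c$ with $Cc^3\leq(\log 2)/4$, and let
$N=\exp(cm^{2/3})$.  For large $m$, we have $\rho(N)\leq 2^{m^2/4}$, and
the proportion of such $Q$ is at most $2^{-m^2/2}$.  For every other $Q$,
Theorem~\ref{thm-quiver} shows that $g_{M(Q)}$ has the required
properties.
\end{proof}

The proof shows that a randomly chosen $g_{M(Q)}$ works with probability
at least $1-2^{-m^2/2}$.  Thus, even among complexes of dimension at most
$11$, there is no polynomial bound in the number of cells on the first
degree in which an essential map is detected.

\section{Examples and counterexamples}

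To get an actual ghost from Lemma~\ref{lem-cone}, we need a reason why
$\delta$ carries kernels into images in every degree.  A derivation
provides one.

Let $\cat{T}$ be a triangulated category with an object $\one$ and an
exact autoequivalence $X\mapsto X(1)$, which may be the identity.  Put
\[
\Lambda^{n,w}=[\Sigma^n\one(w),\one].
\]
In this setting, a ghost is a map that is zero on $[\Sigma^n\one(w),-]$
for all $n$ and $w$.  A \textbf{derivation} of $\Lambda$ is a homogeneous
additive map $\partial$ with
$\partial(\alpha\beta)=\partial(\alpha)\beta\pm\alpha\,\partial(\beta)$
for all homogeneous $\alpha$ and $\beta$.

\begin{theorem}\label{thm-derivation}
Suppose $\Lambda^{n,w}=0$ for $n<0$, and let $\partial$ be a derivation
of $\Lambda$ that strictly lowers the first degree.  If
$\partial\alpha\neq 0$ for a homogeneous element $\alpha$, then there is a
nonzero ghost from the cofiber of $\alpha$ to a twisted suspension of
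itself.
\end{theorem}

\begin{proof}
Suppose $\alpha\in\Lambda^{n,w}$ and $\partial\alpha\in\Lambda^{n-k,w-j}$,
where $k>0$.  In Lemma~\ref{lem-cone}, take
\[
F_1=\Sigma^n\one(w),\quad F_0=\one,\quad
G_1=\Sigma^kF_1(j),\quad G_0=\Sigma^k\one(j).
\]
Let $\phi$ and $\psi$ be given by $\alpha$, and $\delta$ by
$\partial\alpha$.  If $\alpha\beta=0$, then
$\partial(\alpha)\beta=\mp\alpha\,\partial(\beta)$.  So $g$ is a ghost, by
part~(1) of the lemma.  The groups $[F_0,\Sigma G_1]$, $[F_0,G_0]$, and
$[F_1,G_1]$ are components of $\Lambda$ of first degree $-n-k-1$, $-k$,
and $-k$, and so they vanish.  By part~(2), $g=0$ would force $\delta=0$.
\end{proof}

In particular, if a connective ring spectrum satisfies the generating
hypothesis, then its homotopy ring has no nonzero derivation of negative
degree.  Our main application is to the dual Steenrod algebra $A_*$, for
which the role of homotopy groups is played by the Adams $E_2$-term.

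\begin{corollary}\label{cor-steenrod}
For every prime $p$, there are a two-dimensional comodule $M$ over the
mod $p$ dual Steenrod algebra and a nonzero element of
$\Ext^{*,*}_{A_*}(M,M)$ that acts as zero on $\Ext^{*,*}_{A_*}(\F_p,M)$.
Thus the generating hypothesis is false over the Steenrod algebra.
\end{corollary}

\begin{proof}
Let $\cat{T}$ be the derived category of graded comodules, with
$\one=\F_p$.  Choose the twist so that
$\Lambda^{n,w}=\Ext^{w-n,w}_{A_*}(\F_p,\F_p)$ after reindexing $w$; that
is, let it preserve the stem $t-s$, so that the first degree is the stem.
There is nothing in negative stems.  The differential $d_2$ of the Adams
spectral sequence of the sphere is a derivation that lowers the stem by
one.  We have $d_2h_4=h_0h_3^2\neq 0$ when $p=2$~\cite{adams}.  When $p$
is odd, $d_2h_1$ is a nonzero multiple of
$a_0b_0\neq 0$~\cite{liulevicius}.  The classes $h_4$ and $h_1$ lie in
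$\Ext^1$, so their cofibers are shifts of two-dimensional comodules.  Now
apply Theorem~\ref{thm-derivation}.
\end{proof}

So the same differential that solves the Hopf invariant one problem also
refutes the algebraic form of Freyd's conjecture.  The first nonzero
Adams--Novikov differential can be used in the same way over $BP_*BP$.
In that case the failure is due to Ma and Xu~\cite{ma-xu}, who use a
natural operation coming from the formal group and obtain long nonzero
composites of ghosts as well.

We return to the sphere for a positive result.  Every element of positive
degree in $\pi_*S$ is nilpotent, by Nishida's theorem~\cite{nishida}.
His argument for elements of order $p$ is the source of the idea in the
following proof.

\begin{theorem}\label{thm-homology}
For each prime $p$, at least one of the following holds.
\begin{enumerate}
\item Every ghost between finite spectra is zero in mod $p$ homology.
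\item There is an integer $m$ such that $x^m=0$ for every homogeneous
$x\in\pi_*S$ with $px=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (2) fails.  Then for each $m\geq 1$ we can choose $x_m$ with
$px_m=0$ and $x_m^m\neq 0$.  By taking $x_m$ to be a square, we may assume
that its degree $d_m$ is even.  The spectrum
\[
R_m=\bigvee_{j\in\Z}S^{jd_m}
\]
is an $E_2$-ring whose homotopy ring is $\pi_*S[t_m^{\pm 1}]$, with
$|t_m|=d_m$.  Indeed, it is the Thom spectrum of the double loop map
$\Z\to\Z\simeq\Omega^2BU(1)\to\Omega^2BU\simeq\Z\times BU$, where the
first map is multiplication by $d_m/2$; see~\cite{lurie}.

Let $R=\prod_mR_m$, and let $y\in\pi_0R$ have components $x_mt_m^{-1}$.
Then $py=0$, and $y$ is not nilpotent.  So the telescope $R[y^{-1}]$ is a
nonzero $E_2$-ring~\cite[Appendix~A]{mnn} in which $p=0$.  By the theorem
of Mahowald and Hopkins, the free $E_2$-ring with $p=0$ is
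$H\F_p$~\cite[Section~4]{mnn}.  Hence $R[y^{-1}]$ is a nonempty wedge of
suspensions of $H\F_p$.

Now let $f$ be a ghost between finite spectra.  Smashing with a finite
spectrum commutes with wedges, products, and telescopes.  Therefore
$f\wedge R_m$, then $f\wedge R$, and then $f\wedge R[y^{-1}]$ are all zero
on homotopy.  Thus $H_*(f;\F_p)=0$.
\end{proof}

We close with some questions that we could not settle.  The most obvious
one is whether some proper representation is missing from all of the
$\Pi_n$.  By Theorem~\ref{thm-quiver}, a single such representation would
disprove Freyd's conjecture.  For instance, take $r=2$ and a basis of
$\pi_8S\cong(\Z/2)^2$.  It would be enough to find one irreducible
polynomial over $\F_2$ that is never an elementary divisor of the
resulting pencils of matrices.

In the other direction, Theorem~\ref{thm-class} divides the conjecture
into cases according to the length $b$ of the Postnikov system.  When
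$b<2p-3$, every such system is a sum of Eilenberg--Mac\,Lane spectra, as
is every Postnikov section of the $p$-local sphere of that length.  The
condition then only asks that each cyclic $p$-group be a summand of a
stem, and the image of $J$ provides this for odd $p$.  It would be
interesting to decide the first case in which $k$-invariants appear.  We
also do not know which of the alternatives in
Theorem~\ref{thm-homology} holds.

Finally, one can ask about the $n$-fold generating hypothesis
of~\cite{hlp} over the Steenrod algebra.  Corollary~\ref{cor-steenrod}
gives one nonzero ghost, but we do not know whether there are arbitrarily
long nonzero composites of ghosts between finite complexes of comodules.

\begin{thebibliography}{MSXZ26}

\bibitem[Ada58]{adams}
J.~F. Adams, \emph{On the structure and applications of the Steenrod
algebra}, Comment. Math. Helv. \textbf{32} (1958), 180--214.

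\bibitem[ARS95]{ars}
M.~Auslander, I.~Reiten, and S.~O. Smal{\o}, \emph{Representation theory
of Artin algebras}, Cambridge University Press, 1995.

\bibitem[Bar16]{barthel}
T.~Barthel, \emph{Auslander--Reiten sequences, Brown--Comenetz duality,
and the $K(n)$-local generating hypothesis}, arXiv:1603.09181.

\bibitem[BC76]{brown-comenetz}
E.~H. Brown and M.~Comenetz, \emph{Pontrjagin duality for generalized
homology and cohomology theories}, Amer. J. Math. \textbf{98} (1976),
1--27.

\bibitem[Bur22]{burklund}
R.~Burklund, \emph{How big are the stable homotopy groups of spheres?},
with an appendix joint with A.~Senger, arXiv:2203.00670.

\bibitem[Dev90]{devinatz}
E.~S. Devinatz, \emph{$K$-theory and the generating hypothesis}, Amer. J.
Math. \textbf{112} (1990), 787--804.

\bibitem[Fre66]{freyd}
P.~Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La
Jolla, 1965), Springer, 1966, 121--172.

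\bibitem[Hov07]{hovey}
M.~Hovey, \emph{On Freyd's generating hypothesis}, Q. J. Math.
\textbf{58} (2007), 31--45.

\bibitem[HLP07]{hlp}
M.~Hovey, K.~Lockridge, and G.~Puninski, \emph{The generating hypothesis
in the derived category of a ring}, Math. Z. \textbf{256} (2007),
789--800.

\bibitem[Liu62]{liulevicius}
A.~Liulevicius, \emph{The factorization of cyclic reduced powers by
secondary cohomology operations}, Mem. Amer. Math. Soc. \textbf{42}
(1962).

\bibitem[Loc07]{lockridge}
K.~H. Lockridge, \emph{The generating hypothesis in the derived category
of $R$-modules}, J. Pure Appl. Algebra \textbf{208} (2007), 485--495.

\bibitem[Lur15]{lurie}
J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint,
2015.

\bibitem[MSXZ26]{msxz}
S.~Ma, X.~D. Shi, Z.~Xu, and S.~Zhang, \emph{Equivariant generating
hypotheses for finite groups}, arXiv:2609.24390.

\bibitem[MX26]{ma-xu}
S.~Ma and Z.~Xu, \emph{Generating hypotheses along the motivic
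deformation}, arXiv:2609.15253.

\bibitem[MNN15]{mnn}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of
J.~P. May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem[Nis73]{nishida}
G.~Nishida, \emph{The nilpotency of elements of the stable homotopy
groups of spheres}, J. Math. Soc. Japan \textbf{25} (1973), 707--732.

\bibitem[Pre09]{prest}
M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University
Press, 2009.

\bibitem[Tod62]{toda}
H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann.
of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
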